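\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dm}{\,{\rm d}m}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the pressureless Euler limit of a degenerate Navier-Stokes system with nonlocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Carrillo, Wr\'oblewska-Kami\'nska and Zatorska on the passage from a one-dimensional degenerate Navier-Stokes system to the damped pressureless Euler system with nonlocal interactions. In mass coordinates, every weak solution solves a linear system perturbed by one monotone term. A single $L^2$ inequality then gives both parts of the theorem. It also shows that weak solutions are unique and that the relative entropy is $O(\ep)$, for every $\gamma>1$.

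\section{Introduction}

A population on the line whose members repel each other at short range, attract each other at long range and are slowed down by friction can be described by the pressureless Euler system
\begin{equation}\label{E}
\begin{cases}
\pt\bar\vr+\px(\bar\vr\bar u)=0,\\
\pt(\bar\vr\bar u)+\px(\bar\vr\bar u^2)=-\bar\vr\bar u-\bar\vr\,W'*\bar\vr,
\end{cases}
\qquad W(x)=-|x|+\frac{x^2}{2}.
\end{equation}
Its classical solutions were studied by Carrillo, Choi and Zatorska \cite{CCZ}. Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} obtained them as limits, for $\ep\to0$, of weak solutions to
\begin{equation}\label{NS}
\begin{cases}
\pt\vr+\px(\vr u)=0,\\
\pt(\vr u)+\px(\vr u^2)-\ep\px(\gamma\vr^\gamma\px u)+\ep\px\vr^\gamma=-\vr u-\vr\,W'*\vr .
\end{cases}
\end{equation}
Their theorem has two parts: sequential stability of weak solutions for fixed $\ep$, and convergence to \eqref{E} in relative entropy. The first is proved there by combining the energy, Bresch-Desjardins, moment and Mellet-Vasseur estimates with the compactness method of \cite{MV}. The second rests on a relative entropy inequality, which is derived for smooth solutions and enters the theorem as a hypothesis.

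Here we deduce both parts from one elementary inequality. As in \cite{CWZ}, we use the artificial velocity
\begin{equation}\label{defv}
v=u+\ep\,\frac{\px\vr^\gamma}{\vr}=u+\frac{\ep\gamma}{\gamma-1}\px\vr^{\gamma-1}.
\end{equation}
Let $M$ be the total mass, let $X(t,m)$ be the point which has mass $m\in(0,M)$ to its left, and put $V=v(t,X)$ and $P=\vr^\gamma(t,X)$. Then \eqref{NS} becomes
\begin{equation}\label{intro}
\pt X=V-\ep\,\partial_mP,\qquad \pt V=-V-MX+\int_0^MX\dm+2m-M,
\end{equation}
and \eqref{E} becomes the same system with $\ep=0$. The only nonlinear term is $\partial_mP$, and it depends monotonically on $X$. Comparing two solutions of \eqref{intro} in $L^2(0,M)$ gives uniqueness, which makes compactness unnecessary. Comparing a solution with the one for $\ep=0$ gives the singular limit.

The idea behind \eqref{intro} is not new. The closest earlier work is that of Brenier \cite{Br}, who used monotone rearrangement for Navier-Stokes and Navier-Stokes-Poisson models on the torus with pressure and viscosity linked in this way. Mass coordinates were applied to pressureless flows in \cite{NS,BGSW}, and the linearity of \eqref{E} along characteristics is the basis of \cite{CCZ}. The monotonicity of the pressure term is a form of McCann's displacement convexity \cite{Mc}, which also underlies the Wasserstein contraction for the porous medium equation \cite{Ot}. The velocity \eqref{defv} is the one associated with the Bresch-Desjardins entropy \cite{BD}. Haspot \cite{Ha} used it to prove weak-strong uniqueness for \eqref{NS} without the forces. The use of the Wasserstein distance together with the relative kinetic energy in pressureless limits is due to Figalli and Kang \cite{FK}; see also \cite{Ch,GRSW}.

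What we add is a direct proof that \emph{every} weak solution on the line, with vacuum allowed, satisfies \eqref{intro} and the monotonicity inequality. This is done in Section \ref{S3}. In Section \ref{S4} we bound the relative entropy in terms of $X$ and $V$, and in Section \ref{S5} we conclude. Only standard real analysis is used.

\section{Preliminaries and the main result}

We fix $\gamma>1$ and $T<\infty$, and write $L^\infty L^q$ for $L^\infty(0,T;L^q(\R))$. We say that $\pt a+\px b=c$ holds \emph{with initial value} $a_0$ if
\[
\int_0^T\!\!\int_\R(a\,\pt\psi+b\,\px\psi+c\,\psi)\dx\dt+\int_\R a_0\,\psi(0)\dx=0
\quad\text{for all }\psi\in C_c^\infty([0,T)\times\R).
\]
If $b$ is a distribution containing an $x$-derivative, that derivative is also moved onto $\psi$.

\subsection{Weak solutions to the Navier-Stokes system}

The initial data are assumed to satisfy
\begin{equation}\label{data}
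\begin{gathered}
0\le\vr_0\in L^\infty(\R),\qquad (1+x^2+u_0^2)\vr_0\in L^1(\R),\\
\px\vr_0^{\gamma-\frac12}\in L^2(\R),\qquad M:=\int_\R\vr_0\dx>0.
\end{gathered}
\end{equation}

\begin{definition}\label{D1}
A pair $(\vr,\sqrt\vr\,u)$ is a \emph{weak solution} of \eqref{NS} if $\vr\ge0$,
\[
\vr\in C_w([0,T];L^\gamma(\R))\cap L^\infty L^1\cap L^\infty L^\infty,\qquad
\sqrt\vr\,u,\ \px\vr^{\gamma-\frac12}\in L^\infty L^2,
\]
and the equations \eqref{NS} hold with initial values $\vr_0$ and $\vr_0u_0$, where $\gamma\vr^\gamma\px u$ stands for
\begin{equation}\label{Lambda}
\Lambda:=\gamma\,\px\big(\vr^{\gamma-\frac12}\sqrt\vr\,u\big)-\frac{2\gamma^2}{2\gamma-1}\,\sqrt\vr\,u\;\px\vr^{\gamma-\frac12}.
\end{equation}
\end{definition}

This is Definition 1 of \cite{CWZ}, without some further requirements that we do not need. (The second coefficient in \eqref{Lambda} is misprinted there as $2\gamma/(2\gamma-1)$. The value above is the one that gives $\gamma\vr^\gamma\px u$ for smooth functions.) The nonlocal term is well defined by \eqref{mom} below. We set $u=v=0$ where $\vr=0$, and write $p=\vr^\gamma$. Since
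\[
\px p=\frac{2\gamma}{2\gamma-1}\sqrt\vr\;\px\vr^{\gamma-\frac12},
\]
we have $\vr v=\vr u+\ep\px p$ and $\Lambda=\gamma\px(pu)-\gamma u\,\px p$, as well as
\begin{equation}\label{int}
\sqrt\vr\,v,\ \vr u,\ \vr v\in L^\infty L^2,\qquad \vr u,\ pu,\ \px p,\ u\,\px p\in L^\infty L^1 .
\end{equation}
The initial velocity $v_0$ is defined from $(\vr_0,u_0)$ by \eqref{defv}.

The relative entropy of \cite{CWZ} is, with $H(s)=s^\gamma/\gamma$,
\begin{equation}\label{relE}
\begin{split}
\mathcal E(\vr,v\,|\,\bar\vr,\bar u)={}&\frac12\int_\R\vr\,(v-\bar u)^2\dx+\frac12\int_\R(\vr-\bar\vr)\,W*(\vr-\bar\vr)\dx\\
&+\ep\int_\R\big(H(\vr)-H'(\bar\vr)(\vr-\bar\vr)-H(\bar\vr)\big)\dx .
\end{split}
\end{equation}

\subsection{Strong solutions to the Euler system}

\begin{definition}\label{D2}
Let $\Omega_0$ be $\R$ or an open interval, with $\vr_0=0$ outside $\Omega_0$. A pair $(\bar\vr,\bar u)$ with initial value $(\vr_0,u_0)$ is a \emph{strong solution} of \eqref{E} on $[0,T)$ if the following hold.
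\begin{itemize}
\item The flow $\pt\eta=\bar u(t,\eta)$, $\eta(0,x)=x$, consists of diffeomorphisms $\eta(t,\cdot):\Omega_0\to\Omega(t)$.
\item On $\{0\le t<T,\ x\in\Omega(t)\}$ we have $0<\bar\vr\in C^1$ and $\bar u\in C^2$, and \eqref{E} holds pointwise. Outside this set $\bar\vr=0$.
\item For some constant $L$,
\begin{equation}\label{Lip}
|\px\bar u|\le L,\qquad|\bar u|\le L(1+|x|)\qquad\text{on }[0,T)\times\R.
\end{equation}
If $\Omega(t)\neq\R$, this refers to a Lipschitz extension of $\bar u(t,\cdot)$, for instance by constants.
\end{itemize}
\end{definition}

The first two items are Definition 2 of \cite{CWZ}. The bounds \eqref{Lip} are those of Corollary 1 of \cite{CWZ}. They are not repeated in the statement of the main theorem there, but its proof relies on them. Some control up to time $T$ is necessary: if $\|\bar\vr(t)\|_{L^\gamma}$ is unbounded as $t\uparrow T$, then so is the last term of \eqref{relE}, for every $\ep$.

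\subsection{The main result}

\begin{theorem}\label{T}
Let $\gamma>1$ and let the initial data satisfy \eqref{data}.

\smallskip
\noindent{\rm(i)} For each $\ep>0$, system \eqref{NS} has at most one weak solution with these data. In particular, let $(\vr_n,\sqrt{\vr_n}\,u_n)$ be a sequence of weak solutions with these data which satisfy the energy, Bresch-Desjardins and Mellet-Vasseur inequalities of \cite[Section 3]{CWZ}. Then there is a weak solution $(\vr_\ep,\sqrt{\vr_\ep}\,u_\ep)$, satisfying the same inequalities, such that
\begin{equation}\label{conv}
\begin{gathered}
\vr_n\to\vr_\ep\quad\text{in }C([0,T]\times K)\text{ for every compact }K\subset\R,\\
\big(\px\vr_n^{\gamma-\frac12},\ \sqrt{\vr_n}\,u_n,\ \vr_nv_n,\ \Lambda_n\big)\to
\big(\px\vr_\ep^{\gamma-\frac12},\ \sqrt{\vr_\ep}\,u_\ep,\ \vr_\ep v_\ep,\ \Lambda_\ep\big)
\end{gathered}
\end{equation}
strongly in $L^2((0,T)\times\R)$, where $\Lambda_n$ and $\Lambda_\ep$ are given by \eqref{Lambda}.

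\smallskip
\noindent{\rm(ii)} Let $(\bar\vr,\bar u)$ be a strong solution of \eqref{E} on $[0,T)$, and let $(\vr_\ep,\sqrt{\vr_\ep}\,u_\ep)$ be a weak solution of \eqref{NS} with the same data and $0<\ep\le1$. Then
\[
0\le\mathcal E(\vr_\ep,v_\ep\,|\,\bar\vr,\bar u)(t)\le C\ep\qquad\text{for a.e. }t\in(0,T),
\]
where $C$ depends only on $\gamma$, $T$, $L$ and the data.
\end{theorem}

\begin{remark}
Theorem \ref{T} contains Theorem 2 of \cite{CWZ}, whose first part also concerns a sequence of solutions with fixed initial data. Solutions with different data are compared in \eqref{stab} below. Several hypotheses of \cite{CWZ} are not needed: $\gamma\le3/2$, the moments of order higher than two, the condition $\px\vr_0^{\gamma-1}\in L^2(\R)$, and the relative entropy inequality. As in \cite{CWZ}, existence of weak solutions is not addressed.
\end{remark}

\section{The Navier-Stokes system in mass coordinates}\label{S3}

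Throughout this section $(\vr,\sqrt\vr\,u)$ is a weak solution and $\ep>0$ is fixed. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(0,M)$.

\subsection{Conservation of mass and the quantile function}

The bound on $\px\vr^{\gamma-1/2}$ makes $\vr$ uniformly equicontinuous in $x$. Being also bounded and weakly continuous in $t$, the density is continuous on $[0,T]\times\R$.

Since $\vr,\vr u\in L^\infty L^1$, a cut-off argument allows bounded Lipschitz test functions in the continuity equation. The function $1$ gives conservation of mass. The function $\min(x^2,k)$ shows that $y(t)=\int\vr\min(x^2,k)\dx$ satisfies $y'\le2\|\sqrt\vr\,u\|_{L^2(\R)}\sqrt y$. Letting $k\to\infty$, we get
\begin{equation}\label{mom}
\int_\R\vr(t)\dx=M,\qquad\sup_{t\le T}\int_\R x^2\vr(t)\dx<\infty .
\end{equation}
Define
\[
F(t,x)=\int_{-\infty}^x\vr(t,y)\dy,\qquad X(t,m)=\min\{x:F(t,x)\ge m\},\quad 0<m<M.
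\]
Then $F$ is continuous and $\px F=\vr$. Integrating the continuity equation in $x$ gives $\pt F=-\vr u$. At each time the quantile function $X$ has the usual properties
\begin{equation}\label{quant}
X(m)\le x\iff m\le F(x),\qquad F(X(m))=m,\qquad\int_0^Mf(X)\dm=\int_\R f\vr\dx,
\end{equation}
the last for every Borel $f$ that is nonnegative or $\vr$-integrable. We put
\[
V=v(t,X),\qquad U=u(t,X),\qquad Z=V-U,\qquad r=\vr(t,X).
\]
By \eqref{quant}, the functions $X,V,U,Z$ belong to $L^\infty(0,T;L^2(0,M))$, and $r>0$ a.e. Finally, $W'(x)=x-\operatorname{sgn}x$ gives
\begin{equation}\label{force}
(W'*\vr)(X)=AX+M-2m,\qquad\text{where }AX:=MX-\int_0^MX\dm .
\end{equation}
The operator $A$ is $M$ times the orthogonal projection onto functions of mean zero.

\subsection{The equation for the artificial velocity}

\begin{lemma}\label{L1}
With initial value $\vr_0v_0$ we have
\begin{equation}\label{veq}
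\pt(\vr v)+\px(\vr uv)=-\vr v-\vr\,W'*\vr .
\end{equation}
Moreover, $Q(t):=\ep\int_\R p\dx$ is Lipschitz and
\begin{equation}\label{Qeq}
Q'=(\gamma-1)\la U,Z\ra\quad\text{a.e. in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Both statements follow from the renormalized continuity equation
\begin{equation}\label{peq}
\pt p+\gamma\px(pu)=(\gamma-1)\,u\,\px p,\qquad\text{with initial value }\vr_0^\gamma .
\end{equation}
Indeed, integrating \eqref{peq} in $x$, which \eqref{int} permits, and using $\ep\px p=\vr(v-u)$ gives \eqref{Qeq}. Next, \eqref{peq} can be written as $\pt p+u\,\px p+\Lambda=0$. Apply $\ep\px$ to this identity and add it to the momentum equation. The terms with $\Lambda$ cancel, and \eqref{veq} remains.

To prove \eqref{peq}, take a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. For $a>0$ define $\beta$ by
\[
\beta''(s)=\gamma(\gamma-1)s^{\gamma-2}\chi(s/a),\qquad\beta(0)=\beta'(0)=0.
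\]
Let $j=\vr u$, and let a superscript $\delta$ denote mollification in $x$ at scale $\delta$. The continuity equation gives
\[
\pt\beta(\vr^\delta)+\px\big(\beta'(\vr^\delta)j^\delta\big)=\beta''(\vr^\delta)\,\px\vr^\delta\,j^\delta .
\]
The function $\sigma=\max(\vr,a)$ is a Lipschitz function of $\vr^{\gamma-1/2}$, so $\px\sigma\in L^\infty L^2$. By equicontinuity, for small $\delta$ we have $\px\vr^\delta=(\px\sigma)^\delta$ wherever $\vr^\delta>2a$, hence wherever $\beta''(\vr^\delta)\ne0$. As $\delta\to0$, we have $\vr^\delta\to\vr$ uniformly, while $j^\delta\to j$ and $(\px\sigma)^\delta\to\px\sigma$ in $L^2((0,T)\times\R)$. Therefore
\[
\pt\beta(\vr)+\px\big(\beta'(\vr)j\big)=\beta''(\vr)\,\px\sigma\,j=(\gamma-1)\,\chi(\vr/a)\,u\,\px p,
\]
with initial value $\beta(\vr_0)$. Now let $a\to0$. Since $u\,\px p$ is integrable and vanishes where $\vr=0$, dominated convergence gives \eqref{peq}.
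\end{proof}

\subsection{The change of variables}

The next lemma is a version of the equivalence of Eulerian and Lagrangian weak solutions, cf.\ \cite{Wa}. Its proof needs no flow of $u$.

\begin{lemma}\label{L2}
After modification on a null set of times, $X$ and $V$ are Lipschitz maps from $[0,T]$ to $L^2(0,M)$. Their initial values are the quantile function $X_0$ of $\vr_0$ and $v_0(X_0)$, and
\begin{equation}\label{Lag}
\pt X=V-Z,\qquad\pt V=-V-AX+2m-M .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sqrt\vr\,g,\sqrt\vr\,h\in L^\infty L^2$, that $\sqrt{\vr_0}\,g_0\in L^2(\R)$, and that
\begin{equation}\label{geq}
\pt(\vr g)+\px(\vr ug)=\vr h\qquad\text{with initial value }\vr_0g_0 .
\end{equation}
We test \eqref{geq} with $\theta(t)\phi(F(t,x))$, where $\theta\in C_c^\infty([0,T))$ and $\phi\in C_c^\infty(0,M)$. This function has compact support by \eqref{mom}. To see that it is admissible, extend $F$ constantly in time outside $[0,T]$ and mollify it in $(t,x)$. The mollified functions and their $x$-derivatives converge locally uniformly, and their $t$-derivatives converge in $L^2_{\rm loc}$. This suffices because $\vr g\in L^\infty L^2$ and $\vr ug\in L^\infty L^1$.

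The terms containing $\phi'$ cancel:
\[
\vr g\,\pt F+\vr ug\,\px F=-\vr g\,\vr u+\vr ug\,\vr=0 .
\]
By \eqref{quant}, what remains is
\[
\int_0^T\Big(\theta'\,\la g(t,X),\phi\ra+\theta\,\la h(t,X),\phi\ra\Big)\dt+\theta(0)\la g_0(X_0),\phi\ra=0 .
\]
Hence $g(t,X(t))=g_0(X_0)+\int_0^th(s,X(s))\,{\rm d}s$ in $L^2(0,M)$ for a.e.\ $t$.

By the continuity equation, \eqref{geq} holds for $g=x$ and $h=u$. By Lemma \ref{L1}, it holds for $g=v$ and $h=-v-W'*\vr$. Together with \eqref{force}, these two choices give \eqref{Lag}.
\end{proof}

\subsection{Monotonicity of the pressure term}

\begin{lemma}\label{L3}
For a.e.\ $t$ we have $\int_0^MZ\dm=0$ and
\begin{equation}\label{P1}
\la Z,X\ra=-Q=-\ep\int_0^Mr^{\gamma-1}\dm .
\end{equation}
Moreover, if $Y$ is the quantile function of any density $\tilde\vr$ with mass $M$ and finite second moment, then
\begin{equation}\label{P2}
\la Z,Y\ra\le-\ep\int_0^M\frac{r^\gamma}{\tilde\vr(Y)}\dm\le0 .
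\end{equation}
\end{lemma}

\begin{proof}
Put $P(m)=\ep^{-1}\int_0^mZ$. By \eqref{quant} and $\vr(v-u)=\ep\px p$,
\[
P(F(x))=\int_{-\infty}^x\px p\dy=p(x)\qquad\text{for every }x .
\]
Letting $x\to\infty$ gives $P(M)=0$, and taking $x=X(m)$ gives $P=r^\gamma\ge0$.

Let $\tilde F$ be the distribution function of $\tilde\vr$. Then
\[
Y(m)=\int_0^\infty\one_{\{m>\tilde F(x)\}}\dx-\int_{-\infty}^0\one_{\{m\le\tilde F(x)\}}\dx .
\]
Multiply by $Z=\ep P'$ and integrate in $m$. Since $ZY$ is integrable and $P(0)=P(M)=0$, Fubini's theorem yields
\[
\la Z,Y\ra=-\ep\int_\R P(\tilde F(x))\dx .
\]
For $\tilde\vr=\vr$ this is \eqref{P1}. In general, we discard the set $\{\tilde\vr=0\}$ and use \eqref{quant} for $\tilde\vr$:
\[
\int_\R P(\tilde F)\dx\ge\int_{\{\tilde\vr>0\}}\frac{P(\tilde F)}{\tilde\vr}\,\tilde\vr\dx=\int_0^M\frac{r^\gamma}{\tilde\vr(Y)}\dm .\qedhere
\]
\end{proof}

Consider two weak solutions with the same $\ep$ and the same mass. Applying \eqref{P1} and \eqref{P2} to each of them, we obtain
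\begin{equation}\label{mono}
\la Z_1-Z_2,X_1-X_2\ra\ge\ep\int_0^M(r_1^\gamma-r_2^\gamma)\Big(\frac1{r_2}-\frac1{r_1}\Big)\dm\ge0 .
\end{equation}

\section{Relative entropy}\label{S4}

In this section $(\bar\vr,\bar u)$ is a strong solution of \eqref{E} with the same data as the weak solution. The letter $C$ denotes constants depending only on $\gamma$, $T$, $L$ and the data.

\subsection{The Euler system in mass coordinates}

Put $\bar X(t,m)=\eta(t,X_0(m))$ and $\bar V=\bar u(t,\bar X)$. The continuity equation gives $\bar\vr(t,\eta)\,\px\eta=\vr_0$, so $\bar X(t)$ is the quantile function of $\bar\vr(t)$. By \eqref{Lip} we have $\px\eta\ge e^{-LT}$, and
\[
\|\bar\vr(t)\|_{L^\infty}\le C,\qquad|\bar X|+|\bar V|\le C(1+|X_0|)\in L^2(0,M).
\]
On $\Omega(t)$ the momentum equation reads $\pt\bar u+\bar u\,\px\bar u=-\bar u-W'*\bar\vr$. Using \eqref{force} for $\bar\vr$, we find
\begin{equation}\label{LagE}
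\pt\bar X=\bar V,\qquad\pt\bar V=-\bar V-A\bar X+2m-M .
\end{equation}
This holds for each $m$ and, by the preceding bound, also in $L^2(0,M)$. Thus $(\bar X,\bar V)$ solves \eqref{Lag} with $Z=0$.

\subsection{Estimate of the relative entropy}

\begin{lemma}\label{L4}
Let $D=\|X-\bar X\|^2+\|V-\bar V\|^2$. For a.e.\ $t$,
\begin{equation}\label{kin}
\|V-\bar u(t,X)\|^2\le(1+L^2)D
\end{equation}
and
\begin{equation}\label{Ebound}
0\le\mathcal E(\vr,v\,|\,\bar\vr,\bar u)\le C(D+Q+\ep).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\bar u(t,X)-\bar V|\le L|X-\bar X|$, we have \eqref{kin}. Its left-hand side is twice the first term of \eqref{relE}.

The integrand in the third term of \eqref{relE} is nonnegative by convexity and is at most $\vr^\gamma+\bar\vr^\gamma$. So this term lies between $0$ and $Q+C\ep$.

For the second term, let $R=\vr-\bar\vr$, so that $\int R\dx=0$. The functions $b_1=\int(X-\bar X)\dm=\int xR\dx$ and $b_2=\int(V-\bar V)\dm$ vanish at $t=0$, because $b_2(0)=\ep\int\px\vr_0^\gamma\dx$. Since $Z$ and $A(X-\bar X)$ have mean zero, \eqref{Lag} and \eqref{LagE} give $b_1'=b_2$ and $b_2'=-b_2$. Hence $\int xR\dx=0$, and the quadratic part of $W$ contributes nothing.

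Let $\bar F$ be the distribution function of $\bar\vr$. The formula
\[
|x-y|=\int_\R\big(\one_{\{x\le z<y\}}+\one_{\{y\le z<x\}}\big)\,{\rm d}z
\]
gives
\[
\frac12\int_\R R\;W*R\dx=\int_\R(F-\bar F)^2\dx=2\iint_S|m-\bar F(x)|\dm\dx,
\]
where $S$ is the set of $(x,m)$ with $m$ between $F(x)$ and $\bar F(x)$. By \eqref{quant}, $S$ is also the set where $x$ lies between $X(m)$ and $\bar X(m)$, and
\[
|m-\bar F(x)|=|\bar F(\bar X(m))-\bar F(x)|\le\|\bar\vr\|_{L^\infty}|\bar X(m)-x| .
\]
Integrating first in $x$, we see that the second term of \eqref{relE} lies between $0$ and $\|\bar\vr\|_{L^\infty}\|X-\bar X\|^2$. (This is a one-dimensional form of Loeper's inequality \cite{Lo}.)
\end{proof}

\section{Conclusion of the proof of Theorem \ref{T}}\label{S5}

Let $(X_i,V_i,Z_i)$, $i=1,2$, be two solutions of \eqref{Lag}, and put $D=\|X_1-X_2\|^2+\|V_1-V_2\|^2$. Subtract the equations, multiply by the differences, and use $\|A\|\le M$. This gives
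\begin{equation}\label{key}
D'\le(1+M)D-2\la Z_1-Z_2,X_1-X_2\ra\qquad\text{a.e. in }(0,T).
\end{equation}

\medskip
\noindent\emph{Proof of (i).} For two weak solutions with the same $\ep$ and the same mass, \eqref{mono} and \eqref{key} yield
\begin{equation}\label{stab}
D(t)\le e^{(1+M)t}D(0).
\end{equation}
If the data coincide, then $X_1=X_2$ and $V_1=V_2$. Hence $\vr_1=\vr_2$ and $v_1=v_2$ a.e., and so $u_1=u_2$ a.e.\ by \eqref{defv}. This proves uniqueness.

The sequence in (i) is therefore constant. Its common value is a weak solution and satisfies every inequality that the members satisfy. For \eqref{conv} we only have to check that this solution lies in the stated spaces. The density is continuous, and the first three quantities in the second line belong to $L^\infty L^2$ by Definition \ref{D1} and \eqref{int}. Finally, the dissipation term of the energy inequality places $\vr^{\gamma/2}\px u$ in $L^2((0,T)\times\R)$. As $\vr$ is bounded, $\Lambda=\gamma\vr^{\gamma/2}\cdot\vr^{\gamma/2}\px u$ belongs to the same space.

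\medskip
\noindent\emph{Proof of (ii).} Apply \eqref{key} to $(X,V,Z)$ and $(\bar X,\bar V,0)$. By Lemma \ref{L3} we have $\la Z,X\ra=-Q$ and $\la Z,\bar X\ra\le0$, so
\begin{equation}\label{D}
D'\le(1+M)D+2Q .
\end{equation}
By \eqref{mom} and \eqref{Lip}, the product $\bar u\,p$ belongs to $W^{1,1}(\R)$ for a.e.\ $t$. Therefore
\[
\la\bar u(t,X),Z\ra=\ep\int_\R\bar u\,\px p\dx=-\ep\int_\R p\,\px\bar u\dx\le LQ .
\]
Inserting $U=V-Z$ in \eqref{Qeq} and using Young's inequality and \eqref{kin}, we obtain
\begin{equation}\label{Q}
\frac{Q'}{\gamma-1}=\la V-\bar u(t,X),Z\ra-\|Z\|^2+\la\bar u(t,X),Z\ra\le\frac{1+L^2}{4}D+LQ .
\end{equation}
Together, \eqref{D} and \eqref{Q} give $(D+Q)'\le C(D+Q)$. Initially,
\[
D(0)=\int_\R\vr_0(v_0-u_0)^2\dx=\Big(\frac{2\gamma\ep}{2\gamma-1}\Big)^2\big\|\px\vr_0^{\gamma-\frac12}\big\|_{L^2(\R)}^2,
\qquad Q(0)=\ep\int_\R\vr_0^\gamma\dx .
\]
Gronwall's lemma gives $D+Q\le C\ep$ on $[0,T)$, and \eqref{Ebound} completes the proof. \qed

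\end{document}
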